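\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Gorenstein projections]{Gorenstein projections of finite sets
via syzygies of powers of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a finite set spanning complex projective space $\PP^n$,
$n\ge4$, whose projection from a general point is arithmetically
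Gorenstein. The vertices of a simplex have this property. We prove that
they are the only example with no four collinear points and, for large
$n$, the only example with at most $n/100$ points on every line. They are
also the only example whose projection has socle degree at most
$\max\{4,\,n/70\}$. The proof differentiates the Cayley--Bacharach
relation with respect to the center of projection and studies its poles.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Finite sets whose general projection is a complete intersection, called
\emph{geproci} sets, have been studied intensively since the work of
Chiantini and Migliore \cite{CM}. The monograph \cite{CFF} and the recent
account \cite{S} describe many examples in $\PP^3$, among them the grids on
a smooth quadric and the root systems $D_4$, $F_4$ and $H_4$. Much less is
on record in higher dimension. Whether a geproci set can span
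$\PP^n_{\C}$ for some $n\ge4$ is Problem 8.1 of \cite{S}. The results
listed there are the exclusion of type $(2,2,2)$ in $\PP^4$ and the
existence of examples in positive characteristic.

A finite subset of the plane is a complete intersection exactly when it is
arithmetically Gorenstein. In higher dimension the second condition is far
weaker, and it is the one considered here. We work over $\C$.

\begin{Def}
A finite set $Z\subset\PP^n$ is \emph{gepro-Gorenstein} if its projection
to $\PP^{n-1}$ from a general point has a Gorenstein homogeneous
coordinate ring.
\end{Def}

The problem of classifying these sets belongs to the program of the
authors of \cite{CFF}, who ask which sets have a general projection with a
prescribed property. The basic example is a \emph{simplex}, that is, a set
of $n+1$ points spanning $\PP^n$. No other spanning example seems to be
known for $n\ge4$. There is no structure theorem that lists the equations
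of a Gorenstein ideal of large codimension, so we will use the following
characterization instead.

\begin{thm}\label{T:DGO}
Let $X\subset\PP^m$ consist of $N\ge2$ distinct points, let $h$ be its
Hilbert function, and let $\kappa$ be the largest integer with
$h(\kappa)<N$. Then $X$ is arithmetically Gorenstein if and only if
\[h(j)+h(\kappa-j)=N\qquad(0\le j\le\kappa)\]
and every form of degree $\kappa$ that vanishes at $N-1$ of the points
vanishes on $X$.
\end{thm}

\begin{proof}
This is due to Davis, Geramita and Orecchia \cite{DGO}.
\end{proof}

The number $\kappa+1$ is the \emph{socle degree} of $X$.

Our main result is Theorem \ref{T:main}. Let $Z$ be a gepro-Gorenstein set
which spans $\PP^n$, $n\ge4$, and is not a simplex. Let $\kappa+1$ be the
socle degree of its general projection, and let $J$ be the largest number
of collinear points of $Z$. We show that
\[
4\le J\le\kappa,\qquad \kappa>\frac{n-1}{70},\qquad
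J\ge\min\Bigl\{\frac{3\kappa}{4},\ \gamma n^2\Bigr\},
\]
where $\gamma>0$ is an absolute constant. This completes the
classification, in every dimension $n\ge4$, for sets with no four
collinear points, and in particular for sets in linear general position.
For any fixed bound on $J$ or on $\kappa$ it completes the classification
in all large dimensions. We do not obtain the full classification: sets
that satisfy all of these inequalities are not excluded.

The Cayley--Bacharach relation of the projected points is a syzygy between
powers of fixed linear forms and one generic linear form. In Section
\ref{S:relations} we show that it can be scaled so that the coefficient of
each point is constant along the lines through that point. In Section
\ref{S:poles} we show that its poles are hyperplanes, each carrying a
relation of the same kind, and we deduce that $Z$ determines many lines.
Section \ref{S:main} compares this with the bound on $|Z|$ given by
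Theorem \ref{T:DGO}.

Several ideas are taken from earlier work. The passage from cones to
powers of linear forms is the duality used for unexpected hypersurfaces in
\cite{HMNT}. Differentiation with respect to a general linear form
underlies the work of Huneke and Ulrich \cite{HU} on general hyperplane
sections. The count in Theorem \ref{T:lines} is an instance of the
polynomial method with multiplicities, as in \cite{DKSS}, and Lemma
\ref{L:tau}(3) adapts an argument of Beck \cite{B}.

\section{Relations modulo a generic linear form}\label{S:relations}

This section translates the Gorenstein property into statements about
syzygies. Its main result is a normalization of the syzygy of highest
degree.

Let $n\ge3$, let $V$ be the space of linear forms in $x_0,\dots,x_n$, and
let $\PP^n$ be the space of one-dimensional subspaces of $V$. We use the
same letter for a subspace of $V$ and for its projectivization. Let
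$Z\subset\PP^n$ have $N$ points, and fix a vector $p=\sum p_ix_i$ for each
of them. Put $K=\C(y_0,\dots,y_n)$, the field of rational functions on
$V$, and let $y=\sum y_ix_i$ be the generic vector.

\begin{Def}
A \emph{relation of degree $j$} is a vector $(c_p)\in K^Z$ such that $y$
divides $\sum_pc_p\,p^j$ in $K[x_0,\dots,x_n]$. These vectors form a
$K$-vector space $\Rel_j$.
\end{Def}

Let $h$ be the Hilbert function of the general projection of $Z$. Since
$h(j)$ is the dimension of the span of the $p^j$ modulo $y$, we have
$\dim_K\Rel_j=N-h(j)$. We list four conditions on $Z$ and an integer
$\kappa\ge1$.

\begin{enumerate}
\item[G1:] $Z$ spans $\PP^n$.
\item[G2:] $\Rel_\kappa$ is spanned by one vector $c$, and $c_p\ne0$ for
all $p\in Z$.
\item[G3:] $\dim_K\Rel_{\kappa-1}=n$.
\item[G4:] $N=h(\lfloor\kappa/2\rfloor)+h(\lceil\kappa/2\rceil)$.
\end{enumerate}

\begin{rem}\label{R:conditions}
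\begin{enumerate}
\item Suppose that $Z$ is gepro-Gorenstein and satisfies G1. Then
$h(1)=n<N$, so the integer $\kappa$ of Theorem \ref{T:DGO} is at least
$1$, and that theorem gives G2--G4. By G4, $\kappa=1$ only if $Z$ is a
simplex.
\item Conditions G1--G3 are assumed for the rest of the paper. Condition
G4 is needed only in Theorem \ref{T:main}.
\end{enumerate}
\end{rem}

Two kinds of derivation will occur. For $\xi\in K\otimes V^*$, let $D_\xi$
be the $K$-linear derivation of $K[x_0,\dots,x_n]$ with $D_\xi v=\xi(v)$
for $v\in V$. For $p\in V$, let
$\partial_p=\sum p_i\,\partial/\partial y_i$, a derivation of $K$.

\begin{lem}\label{L:basic}
\begin{enumerate}
\item The map $\xi\mapsto(\xi(p)c_p)_p$ is an isomorphism from
$\{\xi\in K\otimes V^*:\xi(y)=0\}$ onto $\Rel_{\kappa-1}$.
\item The powers $p^\kappa$, $p\in Z$, are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
By G1 and G2, the map $\xi\mapsto(\xi(p)c_p)_p$ is injective on all of
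$K\otimes V^*$. If $\xi(y)=0$, then $D_\xi$ preserves the multiples of
$y$, so the image of $\xi$ lies in $\Rel_{\kappa-1}$. Now G3 gives (1).

If the $p^\kappa$ were dependent, G2 would give $\sum c_pp^\kappa=0$.
Applying $D_\xi$ for arbitrary $\xi$ would then give
$\dim\Rel_{\kappa-1}\ge n+1$, contrary to G3.
\end{proof}

We will also use the operator
$\Delta=\sum_i\partial^2/\partial x_i\partial y_i$. For any $(c_p)\in K^Z$,
\begin{equation}\label{E:delta1}
\Delta\Bigl(\sum_pc_p\,p^\kappa\Bigr)
=\kappa\sum_p(\partial_pc_p)\,p^{\kappa-1}.
\end{equation}
If $\Psi$ is homogeneous of degree $\alpha$ in the $x_i$ and of degree
$\beta$ in the $y_i$, then the product rule and Euler's formula give
\begin{equation}\label{E:delta2}
\Delta(y^r\Psi)=r(\dim V+\alpha+\beta+r-1)\,y^{r-1}\Psi+y^r\Delta\Psi .
\end{equation}
This is the classical $\mathfrak{sl}_2$ identity from the theory of
harmonic polynomials.

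The next lemma restricts a relation to a hypersurface. It is stated for a
subspace $U\subseteq V$, since it will be used again in Section
\ref{S:poles}. We write $\C(U)$ for the field of rational functions on
$U$, and in this setting $y$ denotes the generic vector of $U$.

\begin{lem}\label{L:lead}
Let $\dim U\ge2$, and let $(c_p)_{p\in Z\cap U}$ be a nonzero family in
$\C(U)$ such that $y$ divides $\sum c_pp^\kappa$. Let $f$ be an
irreducible form on $U$, and let $Z_0$ be the set of points at which
$\ord_fc_p$ attains its minimum $\nu$. Let a bar denote reduction modulo
$f$. Then $\bar y$ divides
\[\overline\Phi=\sum_{p\in Z_0}\overline{f^{-\nu}c_p}\;p^\kappa .\]
Moreover, either $Z_0$ spans $U$, or $f$ is linear and $Z_0$ spans the
hyperplane $f=0$.
\end{lem}

\begin{proof}
Some coefficient of $y$ is a unit in the local ring at $f$. Hence the
quotient of $f^{-\nu}\sum c_pp^\kappa$ by $y$ has coefficients in this
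ring, and the first assertion follows by reduction.

Let $U_0$ be the span of $Z_0$. By Lemma \ref{L:basic}(2),
$\overline\Phi$ is a nonzero polynomial in a basis of $U_0$. Its factor
$\bar y$ therefore involves only this basis. Since $\bar y$ is the generic
point of the hypersurface $f=0$, this hypersurface lies in $U_0$.
\end{proof}

\begin{thm}\label{T:radial}
The generator $c$ of $\Rel_\kappa$ can be chosen so that the $c_p$ are
homogeneous of the same degree and $\partial_pc_p=0$ for every $p\in Z$.
\end{thm}

\begin{proof}
Scale $c$ so that one entry is $1$. The space $\Rel_\kappa$ is preserved
when all the $y_i$ are multiplied by a nonzero constant, so every $c_p$ is
then homogeneous of degree $0$. Write $\Phi=\sum c_pp^\kappa=y\Psi$ and
fix $0\ne\xi\in V^*$. By \eqref{E:delta2},
\[
\Delta\Phi\equiv(n+\kappa-1)\Psi,\qquad
D_\xi\Phi\equiv\xi(y)\Psi\pmod y .
\]
Eliminating $\Psi$ and using \eqref{E:delta1}, we find that
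\[
\Bigl(\partial_pc_p-(n+\kappa-1)\frac{\xi(p)}{\xi(y)}\,c_p\Bigr)_{p\in Z}
\in\Rel_{\kappa-1}.
\]
By Lemma \ref{L:basic}(1) there is thus a single $A\in K\otimes V^*$ such
that
\begin{equation}\label{E:A}
A(p)=\frac{\partial_pc_p}{c_p}
=\sum_f(\ord_fc_p)\frac{df(p)}{f}\qquad\text{for all }p\in Z.
\end{equation}
Here $df(p)=\partial_pf$, and $f$ runs over the finitely many irreducible
forms that occur in the factorization of some $c_p$. By G1, the rational
$1$-form $A$ has coefficients homogeneous of degree $-1$. Its poles are at
most simple and lie along these $f$.

Fix $f$, and let $\rho$ be the reduction of $fA$ modulo $f$. By
\eqref{E:A},
\[\rho(p)=(\ord_fc_p)\,\overline{df}(p)\qquad(p\in Z).\]
We claim that $\rho=a_f\,\overline{df}$ for an integer $a_f$. Apply Lemma
\ref{L:lead} with $U=V$. If $Z_0$ spans $V$, the claim holds with
$a_f=\nu$. Otherwise $f$ is linear and $Z_0$ spans its kernel. Then $\rho$
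vanishes on this kernel, so it is a multiple of $\overline{df}$.
Evaluating at a point $q\in Z$ outside the kernel shows that the factor is
$\ord_fc_q$. This proves the claim.

It follows that $A-\sum_fa_f\,df/f$ has no poles. Its coefficients are
homogeneous of degree $-1$, so it is zero. By \eqref{E:A}, the vector
$c\cdot\prod_ff^{-a_f}$ has the required properties.
\end{proof}

\section{Radial relations and their poles}\label{S:poles}

We now show that the property in Theorem \ref{T:radial} passes to certain
hyperplanes, and from there down to planes and lines. The outcome is a
lower bound for the number of lines determined by $Z$, counted with
weights.

\begin{Def}
Let $U\subseteq\PP^n$ be a linear subspace of projective dimension
$d\ge1$. A \emph{radial relation} on $U$ is a nonzero family
$c=(c_p)_{p\in Z\cap U}$ of elements of $\C(U)$ such that:
\begin{enumerate}
\item the $c_p$ are homogeneous of the same degree;
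\item $\partial_pc_p=0$ for all $p$;
\item the generic vector $y$ of $U$ divides $\Phi=\sum c_pp^\kappa$.
\end{enumerate}
Its \emph{support} is the set of $p$ with $c_p\ne0$. Its \emph{order} is
the largest $r$ such that $y^r$ divides $\Phi$. We write $T(c)$ for the
degree of the least common denominator of the $c_p$, and we put
\[\tau(c)=T(c)+r-1.\]
\end{Def}

By Lemma \ref{L:basic}(2) we have $\Phi\ne0$, so $1\le r\le\kappa$.
Theorem \ref{T:radial} provides a radial relation on $\PP^n$.

\begin{lem}\label{L:degree}
Let $c$ be a radial relation of order $r$ on a subspace of dimension $d$.
\begin{enumerate}
\item The $c_p$ have degree $-(\kappa+d-r)$. In particular every nonzero
$c_p$ has a pole.
\item If $d=1$, the support of $c$ has at least $r+1$ points.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\delta$ be the degree, and write $\Phi=y^r\Psi$. We use
\eqref{E:delta1} and \eqref{E:delta2} with $U$ in place of $V$. The first
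gives $\Delta\Phi=0$. The second, with $\alpha=\kappa-r$ and
$\beta=\delta-r$, then gives
\[r(d+\kappa+\delta-r)\Psi+y\Delta\Psi=0.\]
Since $y$ does not divide $\Psi$, we get $\delta=r-d-\kappa$.

(2) Suppose that the support has $j\le r$ points, and fix one of them,
$p$. For each of the other points $q$ choose $0\ne\xi_q\in U^*$ with
$\xi_q(q)=0$. Applying the $j-1$ derivations $D_{\xi_q}$ to $\Phi$ gives a
nonzero multiple of $c_pp^{\kappa-j+1}$. It is still divisible by $y$,
which is impossible because $y$ is not proportional to $p$.
\end{proof}

\begin{pro}\label{P:poles}
Let $c$ be a radial relation of order $r$ on a subspace $U$ of dimension
$d\ge2$. Let $H=\{f=0\}$ be an irreducible hypersurface along which some
$c_p$ has a pole, and let $k_H$ be the largest order of such a pole.
\begin{enumerate}
\item $H$ is a hyperplane of $U$ spanned by points of $Z$. It contains
every $p$ for which $c_p$ has a pole along $H$.
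\item The family $c^H=\bigl((f^{k_H}c_p)|_H\bigr)_{p\in Z\cap H}$ is a
radial relation on $H$ of order $r+k_H-1$.
\item $\tau(c)\ge\tau(c^H)+1$.
\end{enumerate}
\end{pro}

\begin{proof}
If $c_p$ has a pole along $H$, the identity $\partial_pc_p/c_p=0$ shows
that $f$ divides $\partial_pf$. Hence $\partial_pf=0$. This applies to
every point of the set $Z_0$ of Lemma \ref{L:lead}. Since $f$ is not
constant, $Z_0$ does not span $U$. So $f$ is linear and $Z_0$ spans $H$.
The equation $\partial_pf=0$ now reads $f(p)=0$, which proves (1).

The family $c^H$ is nonzero and homogeneous, and it satisfies the
divisibility condition by Lemma \ref{L:lead}. For $p\in H$ the derivation
$\partial_p$ kills $f$ and commutes with restriction to $H$. Thus $c^H$ is
a radial relation. Its degree is $-(\kappa+d-r)+k_H$, so its order is
$r+k_H-1$ by Lemma \ref{L:degree}(1).

Finally, if $W$ is the least common denominator of $c$, then
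$(W/f^{k_H})|_H$ is a common denominator of $c^H$. Hence
$T(c^H)\le T(c)-k_H$, and (3) follows from (2).
\end{proof}

We call these $H$ the \emph{polar hyperplanes} of $c$, so that
$T(c)=\sum_Hk_H$. Passing repeatedly to polar hyperplanes leads to a
radial relation on a plane. We may therefore define
\[
\tau_0=\min\{\tau(c): c\text{ is a radial relation on a plane}\}.
\]
By Proposition \ref{P:poles}(3), $\tau(c)\ge\tau_0$ for every radial
relation on a subspace of dimension at least $2$. From now on we write
$m=n-1$.

\begin{thm}\label{T:lines}
For every integer $D$ with $0\le D<\tau_0$,
\[
\binom{D+m}{m}\le\sum_L\binom{|Z\cap L|-2+m}{m},
\]
where $L$ runs over the lines containing at least two points of $Z$.
\end{thm}

\begin{proof}
The subspaces spanned by points of $Z$, together with their nonempty
intersections, form a finite collection. Choose a hyperplane
$E\cong\PP^m$ which contains none of them. Each line $L$ meets $E$ in one
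point. The term indexed by $L$ is the number of linear conditions for a
form on $E$ to have multiplicity at least $|Z\cap L|-1$ at this point. If
the inequality fails, some nonzero form $G$ of degree $D$ on $E$ satisfies
all of these conditions.

We claim that if $U$ carries a radial relation $c$ of order $r$, then $G$
has multiplicity at least $r$ at every point of $U\cap E$. The proof is by
induction on the dimension $d$ of $U$. For $d=1$ the claim follows from
Lemma \ref{L:degree}(2).

Let $d\ge2$, and let $G'$ be a partial derivative of $G$ of order
$i\le r-1$. Let $H$ be a polar hyperplane of $c$. By induction and
Proposition \ref{P:poles}(2), $G'$ has multiplicity at least $k_H+r-1-i$
along $H\cap E$. By the choice of $E$, the spaces $H\cap E$ are distinct
hyperplanes of $U\cap E$. There is at least one of them, so the
restriction of $G'$ to $U\cap E$ is divisible by a form of degree
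\[
\sum_H(k_H+r-1-i)\ge T(c)+r-1-i\ge\tau_0-i>D-i .
\]
This restriction is therefore zero, which proves the claim.

Taking $U=\PP^n$ gives $G=0$, a contradiction.
\end{proof}

To apply the theorem we need lower bounds for $\tau_0$. One of them uses
the Szemer\'edi--Trotter theorem over $\C$, which we quote in its form for
rich lines.

\begin{thm}\label{T:ST}
There is a constant $C_0$ such that, for any $M$ points of $\PP^2_{\C}$
and any $j\ge2$, at most $C_0(M^2/j^3+M/j)$ lines contain $j$ or more of
the points.
\end{thm}

\begin{proof}
See T\'oth \cite{T} or Zahl \cite{Z}.
\end{proof}

Recall that $J$ is the largest number of collinear points of $Z$.

\begin{lem}\label{L:tau}
Assume that $J\le\kappa$.
\begin{enumerate}
\item $\tau_0\ge3\kappa-1$. If $J=2$, then
$\tau_0\ge\binom{\kappa+2}{2}$.
\item If $J\le3$ and $\kappa\ge3$, then
$\tau_0\ge(\kappa+1)(\kappa+2)/3$. The inequality is strict for
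$\kappa=5$.
\item If $J\le3\kappa/4$, then $\tau_0\ge\gamma_1\kappa^2$, where
$\gamma_1>0$ is an absolute constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be a radial relation of order $r$ on a plane, with support $S$.
Put $M=|S|$, $T=T(c)$ and $\tau=\tau(c)$, so that $\tau\ge T$. In this
proof $L$ runs over the polar lines of $c$, and $j_L=|S\cap L|$. Lemma
\ref{L:degree} and Proposition \ref{P:poles} give
\begin{equation}\label{E:local}
j_L\ge r+k_L,\qquad \sum_{L\ni p}k_L\ge\kappa+2-r\quad(p\in S).
\end{equation}
We draw three consequences. For any $p\in S$,
\begin{equation}\label{E:size}
M-1\ge\sum_{L\ni p}(j_L-1)\ge\sum_{L\ni p}(k_L+r-1)\ge\kappa+1.
\end{equation}
Summing the second inequality of \eqref{E:local} over $S$ gives
\begin{equation}\label{E:inc}
\sum_Lk_Lj_L\ge M(\kappa+2-r).
\end{equation}
Summing it over the points of one polar line $L$ gives
$T\ge k_L+j_L(\kappa+2-r-k_L)$, because any other line contains at most
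one of these points. With $w=r+k_L\le j_L$ this yields
\begin{equation}\label{E:oneline}
\tau\ge w-1+j_L(\kappa+2-w)\ge j_L(\kappa+3-j_L)-1.
\end{equation}

(1) If $j_L\ge3$ for some $L$, then \eqref{E:oneline} and $j_L\le\kappa$
give $\tau\ge3\kappa-1$. Otherwise every $j_L$ equals $2$, so $r=1$. Then
\eqref{E:size} and \eqref{E:inc} give
$\tau\ge\binom{\kappa+2}{2}\ge3\kappa-1$.

(2) Here $r\le2$ by \eqref{E:local}. If $r=2$, then $k_L=1$ and $j_L=3$
for all $L$. Each point of $S$ lies on at least $\kappa$ polar lines, so
$M\ge2\kappa+1$. By \eqref{E:inc},
\[3T\ge\kappa(2\kappa+1)>(\kappa+1)(\kappa+2).\]
If $r=1$, then \eqref{E:size} and \eqref{E:inc} give
$3T\ge(\kappa+2)(\kappa+1)$. Equality for $\kappa=5$ would force $M=7$,
$j_L=3$ for all $L$, and equality in \eqref{E:size} at every point. Then
$S$ would be a Fano configuration, which does not exist over $\C$.

(3) Let $j_1$ be the largest of the $j_L$. Summing Theorem \ref{T:ST} over
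dyadic ranges gives an absolute constant $C_1\ge1$ such that
\[
\sum_{j_L\ge j_0}j_L^2\le C_1\Bigl(\frac{M^2}{j_0}+Mj_1\Bigr)
\qquad\text{for all }j_0\ge2 .
\]
If $j_1\ge\kappa/(16C_1)$, then \eqref{E:oneline} and $j_1\le3\kappa/4$
give $\tau\ge j_1\kappa/4\ge\kappa^2/(64C_1)$.

Otherwise take $j_0=16C_1M/\kappa$, which is at least $2$ by
\eqref{E:size}. Since $k_L\le j_L$, the lines with $j_L\ge j_0$ contribute
at most $M\kappa/8$ to the left side of \eqref{E:inc}. The right side is
at least $M\kappa/4$, because $r\le J\le3\kappa/4$. Hence
$j_0T\ge M\kappa/8$, and so $T\ge\kappa^2/(128C_1)$.
\end{proof}

\section{Gorenstein projections from $\PP^n$ with $n\ge4$}\label{S:main}

In this section we combine Theorem \ref{T:lines} with condition G4. The
first step is to check that the hypothesis of Lemma \ref{L:tau} holds
whenever $n\ge4$ and $\kappa\ge2$.

\begin{lem}\label{L:long}
If $n\ge4$ and $\kappa\ge2$, then $J\le\kappa$.
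\end{lem}

\begin{proof}
By Lemma \ref{L:basic}(2), no line contains more than $\kappa+1$ points of
$Z$. Suppose that a line $V_1$ contains exactly $\kappa+1$. Let
$Z'=Z\setminus V_1$, and let $V_2$ be the span of $Z'$.

The $(\kappa-1)$-st powers of the points on $V_1$ are linearly dependent.
By Lemma \ref{L:basic}(1), some nonzero $\xi\in K\otimes V^*$ therefore
vanishes on $Z'$ and on $y$. As $y$ is generic, $V_2$ has codimension at
least $2$. By G1 we get $V=V_1\oplus V_2$, where the vector space $V_2$
has dimension $n-1$.

Write $y=y'+y''$ according to this decomposition, and choose
$\eta\in K\otimes V_1^*$ with $\eta(y')=1$. Consider the $K$-algebra
homomorphism that fixes $V_2$ and sends $v\in V_1$ to $-\eta(v)y''$. It
kills $y$. Applying it to $\sum c_pp^\kappa$, where $c$ is as in G2, shows
that $\sum_{p\in Z'}c_pp^\kappa$ is a $K$-multiple of $(y'')^\kappa$. This
multiple is nonzero by Lemma \ref{L:basic}(2). Since $y''$ is the generic
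vector of $V_2$, the powers $p^\kappa$ with $p\in Z'$ span
$\Sym^\kappa V_2$.

The linear dependencies among the $p^{\kappa-1}$, $p\in Z'$, thus form a
space of dimension at least
\[
\dim\Sym^\kappa V_2-\dim\Sym^{\kappa-1}V_2
=\binom{\kappa+n-3}{\kappa}\ge\binom{n-1}{2}>n-2 .
\]
By Lemma \ref{L:basic}(1), these dependencies correspond to forms $\xi$
that vanish on $V_1$ and on $y$. Such forms make up a space of dimension
$n-2$, a contradiction.
\end{proof}

\begin{thm}\label{T:main}
There is an absolute constant $\gamma>0$ with the following property. Let
$n\ge4$, and let $Z$ be a gepro-Gorenstein set which spans $\PP^n$ and is
not a simplex. Let $\kappa+1$ be the socle degree of its general
projection, and let $J$ be the largest number of collinear points of $Z$.
Then
\begin{enumerate}
\item $4\le J\le\kappa$;
\item $\kappa>(n-1)/70$;
\item $J\ge\min\{3\kappa/4,\ \gamma n^2\}$.
\end{enumerate}
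\end{thm}

\begin{proof}
By Remark \ref{R:conditions}, conditions G1--G4 hold and $\kappa\ge2$.
Lemma \ref{L:long} gives $J\le\kappa$. Put $b=\lceil\kappa/2\rceil$, and
recall that $m=n-1\ge3$. By G4,
\begin{equation}\label{E:N}
N\le N_m:=\binom{\lfloor\kappa/2\rfloor+m}{m}+\binom{b+m}{m}.
\end{equation}
The ratio $\binom{j-2+m}{m}/\binom j2$ increases with $j\ge2$, and
$\sum_L\binom{|Z\cap L|}{2}=\binom N2$. So Theorem \ref{T:lines} gives
\begin{equation}\label{E:key}
\binom{D+m}{m}\le\binom N2\binom{J-2+m}{m}\Big/\binom J2
\qquad(0\le D<\tau_0).
\end{equation}

(1) Suppose that $J\le3$. The right side of \eqref{E:key} is then at most
$\binom N2(m+1)/3$. We reach a contradiction whenever
\begin{equation}\label{E:want}
\binom{D+m}{m}>\frac{(m+1)N_m^2}{6}
\end{equation}
for some $D<\tau_0$. Lemma \ref{L:tau} allows the values of $D$ in the
following table, whose last two rows are the two sides of \eqref{E:want}
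for $m=3$.
\[
\begin{array}{c|ccccc}
\kappa&2&3&4&5&6\\ \hline
D&5&7&10&14&18\\
N_3&8&14&20&30&40\\
\binom{D+3}{3}&56&120&286&680&1330\\
2N_3^2/3&128/3&392/3&800/3&600&3200/3
\end{array}
\]
For $\kappa\ge7$ we take $D=\lceil(\kappa+1)(\kappa+2)/3\rceil-1$. We have
$N_3\le(\kappa+4)^3/24$ and
$(\kappa+1)(\kappa+2)\ge\frac{72}{121}(\kappa+4)^2$. Since
$(72/121)^3>3/16$,
\[
\binom{D+3}{3}\ge\frac{(\kappa+1)^3(\kappa+2)^3}{162}
>\frac{(\kappa+4)^6}{864}\ge\frac{2N_3^2}{3}.
\]
Thus \eqref{E:want} holds for $m=3$ and every $\kappa\ne3$.

When $m$ passes from $i-1$ to $i$, the left side of \eqref{E:want} is
multiplied by $1+D/i$ and the right side by at most $(1+1/i)(1+b/i)^2$.
The inequality is therefore preserved if
\begin{equation}\label{E:step}
D\ge2b+1+\frac{b^2+2b}{i}+\frac{b^2}{i^2}.
\end{equation}
For $i\ge4$ it suffices that $D\ge\frac5{16}b^2+\frac52b+1$. This holds
for $\kappa=2$ and $\kappa=4$ by the table. It holds for $\kappa\ge5$
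because then $b\ge3$ and $D\ge2b(2b+1)/3-1$.

There remains the case $\kappa=3$, where $D=7$ and $b=2$. For $m=5$,
inequality \eqref{E:want} reads $792>729$, and \eqref{E:step} holds for
$i\ge6$. For $m=4$ we have $N\le20$, and \eqref{E:key} gives the false
inequality $330\le950/3$. For $m=3$ we have $N\le14$. Each point then lies
on at most six lines with three points of $Z$, so the number $t_3$ of such
lines is at most $28$. Theorem \ref{T:lines} gives
\[120\le\binom N2+t_3\le91+28=119,\]
which is again false. This proves (1).

(2) Put $B=\binom{b+m}{m}$. Since $N\le2B$ and $J\ge4$, inequality
\eqref{E:key} gives
\begin{equation}\label{E:key2}
\binom{D+m}{m}\Big/\binom{J-2+m}{m}<B^2\qquad(0\le D<\tau_0).
\end{equation}
Take $D=3\kappa-2$, as Lemma \ref{L:tau}(1) allows, and put
$X=1+m/(2\kappa)$. We have $J\le\kappa$, and $\log(1+m/i)$ is a decreasing
convex function of $i$. Hence the left side of \eqref{E:key2} is at least
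\[
\prod_{i=\kappa-1}^{3\kappa-2}\Bigl(1+\frac mi\Bigr)\ge X^{2\kappa}.
\]
On the other hand $B\le\bigl(e(1+m/b)\bigr)^b\le(4eX)^b$, and
$2b\le6\kappa/5$ because $\kappa\ge4$. So $X^2<(4eX)^{6/5}$, which gives
$X<(4e)^{3/2}<36$. Thus $m<70\kappa$.

(3) We may assume that $J\le3\kappa/4$. Take $D=\tau_0-1$ in
\eqref{E:key2}. By Lemma \ref{L:tau}(3), the left side is
\[
\prod_{i=1}^m\frac{\tau_0-1+i}{J-2+i}
\ge\Bigl(\frac{\gamma_1\kappa^2}{J+m}\Bigr)^m .
\]
By (2), $B\le\bigl(e(b+m)/m\bigr)^m\le(71e\kappa/m)^m$. Therefore
\[J+m\ge\frac{\gamma_1m^2}{(71e)^2}.\]
This gives $J\ge\gamma n^2$ for a suitable $\gamma>0$ and all large $n$.
Since $J\ge4$, decreasing $\gamma$ covers the remaining values of $n$.
\end{proof}

\begin{cor}
There is an absolute constant $n_0$ with the following property. Let $Z$
be a gepro-Gorenstein set spanning $\PP^n$, $n\ge4$. Then $Z$ is a simplex
in each of the following cases:
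\begin{enumerate}
\item no four points of $Z$ are collinear;
\item the general projection of $Z$ has socle degree at most
$\max\{4,\,n/70\}$;
\item $n\ge n_0$ and every line contains at most $n/100$ points of $Z$.
\end{enumerate}
\end{cor}

\begin{proof}
Cases (1) and (2) follow from parts (1) and (2) of Theorem \ref{T:main}.
If $Z$ is not a simplex, parts (2) and (3) give
$J\ge\min\{3(n-1)/280,\ \gamma n^2\}$, which exceeds $n/100$ for large
$n$.
\end{proof}

\begin{exa}
Theorem \ref{T:lines} is sharp in every dimension. For the simplex
$Z=\{x_0,\dots,x_n\}$ we have $\kappa=1$, and the relation of Theorem
\ref{T:radial} is
\[c_{x_i}=\prod_{j\ne i}y_j^{-1}.\]
Its polar hyperplanes are the faces of the simplex. The relation induced
on each coordinate plane has order $1$ and denominator of degree $3$, and
$\tau_0=3$. For $D=2$ both sides of the inequality equal $\binom{n+1}{2}$.

Equality can also occur with $\kappa>1$. Let $Z\subset\PP^3$ be the nine
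points in which three lines of one ruling of a smooth quadric meet three
lines of the other. Its general projection is the intersection of two
plane cubics, so $\kappa=J=3$. Lemma \ref{L:tau}(1) gives $\tau_0\ge8$,
and for $D=7$ both sides of the inequality equal $36$. This set also shows
that the hypothesis $n\ge4$ cannot be dropped from Theorem
\ref{T:main}(1).
\end{exa}

\end{document}
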